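\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\defin}[1]{{\it #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\Leb}{\lambda}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cr}{Cr}
\newcounter{claimcount}
\newcommand{\Claim}[1]{\refstepcounter{claimcount}\medskip\noindent{\sc Claim \theclaimcount:\ }{\sl #1}\par\smallskip}
\newcommand{\bclaimprf}{\noindent\emph{Proof:} }
\newcommand{\eclaimprf}{\hfill$\Diamond$\par\medskip}

\title[Complexity of attractors of smooth maps]{On the algorithmic complexity of attractors in smooth dynamics}
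\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the regularity of a computable interval map constrains the algorithmic complexity of its attractors. If the map is $C^2$ with non-flat critical points, in particular if it is real-analytic, then its topological and metric attractors are computable. This includes wild Cantor attractors. The conclusion fails with a single flat critical point: we construct a $C^\infty$ unimodal map whose topological and metric attractor is $\Pi_2$-complete. Regularity does not constrain statistical attractors, which can be $\Sigma_2$-complete for a quadratic map with computable parameter. Both examples attain the general upper bounds of Rojas and Sablik. Finally, we exhibit real-analytic diffeomorphisms with a non-computable attractor in dimension three, and with a $\Pi_2$-complete one in dimension four.
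\end{abstract}

\maketitle

\section{Introduction}

Much of what we believe about particular dynamical systems comes from pictures of their attractors. Such a picture is usually made by plotting a long orbit and stopping when nothing new seems to appear. Whether this can be replaced by a procedure with a guaranteed error is a question of computability theory, and the answer depends on the class of systems considered.

For continuous computable maps, Rojas and Sablik \cite{RS} proved that topological and metric attractors are $\Pi_2$ sets and that statistical attractors are $\Sigma_2$ sets. They showed that symbolic systems attain these bounds, and transferred their metric and statistical examples to continuous maps of the interval. At the other end of the scale of regularity, Rojas and Yampolsky \cite{RY19} proved that the topological and metric attractor of a quadratic map can always be computed from the parameter. The problem of what happens for other smooth interval maps is raised in \cite{RS}.

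In this paper we solve this problem for the three kinds of attractor. For topological and metric attractors, the dividing line is the flatness of the critical points. For statistical attractors, the worst case occurs already in the quadratic family.

\bigskip
\noindent\textbf{Structure of the paper and main results.} Section~\ref{sec:def} contains the definitions and the classical results we use. The table gives the largest complexity of an attractor of a computable interval map in each class. Its last line, and the first two entries of its first line, were known.

\begin{center}
\medskip
\begin{tabular}{l|ccc}
 & topological & metric & statistical\\ \hline
quadratic & computable & computable & $\Sigma_2$-complete\\
analytic, or $C^2$ non-flat & computable & computable & $\Sigma_2$-complete\\
$C^\infty$, one critical point & $\Pi_2$-complete & $\Pi_2$-complete & $\Sigma_2$-complete\\ \hline
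general upper bound \cite{RS} & $\Pi_2$ & $\Pi_2$ & $\Sigma_2$
\end{tabular}
\medskip
\end{center}

Section~\ref{sec:upper} contains the main result, Theorem~\ref{thm:main}: attractors of non-flat maps are computable. There is no restriction on the number, type or order of the critical points, no assumption on the Schwarzian derivative, and the theorem also covers maps with several attractors. The difficulty lies in the wild Cantor attractors, which do not occur in the quadratic family but do occur for polynomials of large degree \cite{BKNS}. Such an attractor is the closure of a critical orbit, so its points can be enumerated. However, it has no small trapping neighbourhood, and so nothing obvious tells us when to stop. We show that the positive measure of its basin supplies a stopping rule (Proposition~\ref{prop:stop}).

Section~\ref{sec:unimodal} establishes the remaining entries of the table. Theorem~\ref{thm:flat} gives the $C^\infty$ example, and Theorem~\ref{thm:quadratic} the quadratic one. In Section~\ref{sec:higher} we show that Theorem~\ref{thm:main} does not extend to analytic diffeomorphisms in dimensions three and four (Theorem~\ref{thm:higher}). We do not know what happens for analytic maps of surfaces.

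\medskip
\noindent\textbf{Related work.} Our treatment of periodic orbits, cycles of intervals and solenoids extends the one given in \cite{RY19} for quadratic maps. Wild attractors are known to force a strong, but qualitative, recurrence of the critical orbits \cite{BL,BM}; see \cite{AC} for recent examples. The closest work to Proposition~\ref{prop:stop} is that of Li and Shen \cite{LS}, who bound the topological complexity of Cantor attractors of unimodal maps. The idea that a late critical return produces very small return domains, and that these conflict with the presence of a wild attractor, appears there. We give an effective version of it for multimodal maps.

Rojas and Yampolsky \cite{RY25} constructed computable quadratic maps whose physical measure is not computable. Their result concerns the measure and does not determine the complexity of its support. More recently they obtained computable parameters whose kneading sequence encodes any given recursively enumerable set \cite{RY26}. Like \cite{RY25}, our Theorem~\ref{thm:quadratic} rests on the method of Johnson \cite{Jo} and of Hofbauer and Keller \cite{HK}. Theorem~\ref{thm:flat} exploits the known fact that flat critical points allow wandering intervals \cite{Ha,dM}. Theorem~\ref{thm:higher} uses small divisors of a Liouville rotation, a device familiar from \cite{Fu}.

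\section{Preliminary definitions}\label{sec:def}

\subsection{Three notions of attractor}

Let $f$ be a continuous self-map of a compact interval or manifold, and let $\Leb$ be Lebesgue measure. For a closed set $A$ put
$$\rho(A)=\{x:\omega(x)\subset A\},\qquad Y_A=\{x:\omega(x)=A\}.$$
Following \cite{Mi,RS}, $A$ is the \defin{metric attractor} of $f$ if $\rho(A)$ has full measure and $\rho(A')$ is null for every closed $A'\subsetneq A$. It is the \defin{topological attractor} if $\rho(A)$ is generic and every such $\rho(A')$ is meager. The set $\rho(A)\setminus Y_A$ is the union of the sets $\rho(A\setminus B)$, where $B$ runs over countably many balls meeting $A$. Hence these definitions say exactly that $Y_A$ has full measure, respectively that $Y_A$ is generic.

More generally, we call $A$ a \defin{primitive attractor} if $Y_A$ has positive measure or is not meager. A map may have many primitive attractors.

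The orbit of $x$ is \defin{equidistributed} for $\mu$ if $\frac1n\sum_{j<n}\delta_{f^j(x)}\to\mu$ weakly. If this holds for $\Leb$-almost every $x$, then $\mu$ is the \defin{physical measure} of $f$ and its support is the \defin{statistical attractor}.

\subsection{Complexity of closed sets}

We use the language of computable analysis as in \cite{RS}. The \defin{inner collection} of a closed set $A$ consists of the open rational balls that meet $A$. The \defin{outer collection} consists of the closed rational balls that miss $A$. The set $A$ is $\Sigma_n$ if its inner collection is $\Sigma_n$, and it is $\Pi_n$ if its outer collection is $\Sigma_n$. It is \defin{computable} if it is both $\Sigma_1$ and $\Pi_1$. Equivalently, some algorithm approximates it to any requested accuracy in the Hausdorff distance.

A $\Sigma_2$ set is \defin{$\Sigma_2$-complete} if every $\Sigma_2$ subset of $\N$ can be enumerated from an enumeration of its inner collection. A \defin{$\Pi_2$-complete} set is defined likewise, with the outer collection. We will use the following upper bounds \cite[Theorem~1]{RS}: \emph{for a computable map, a topological or metric attractor is $\Pi_2$, and a statistical attractor is $\Sigma_2$.}

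Recall also that an isolated point of a $\Pi_1$ set is computable, and that the inclusion of a compact $\Pi_1$ set in an effectively open set is semi-decidable.

Fix a $\Pi_2$-complete set $S\subset\{1,2,\dots\}$ containing $1$. There is a computable sequence $(e_n)_{n\ge0}$ of positive integers such that
\begin{equation}\label{eq:en}
2^{e_n}\le n+2,\qquad\text{and}\qquad e\in S\iff e_n=e\text{ for infinitely many }n .
\end{equation}
Indeed, write $e\in S$ as $\forall i\,\exists j\,R(e,i,j)$ with $R$ decidable. List $e$ each time a witness is found for the next value of $i$, and pad the list with $1$'s.

\subsection{Non-flat interval maps}\label{sec:nonflat}

A $C^2$ map $f:[0,1]\to[0,1]$ is \defin{non-flat} if near each critical point $c$ one has $|f(x)-f(c)|=|\varphi(x)|^{\ell_c}$, where $\ell_c\ge2$ and $\varphi$ is a local $C^2$ diffeomorphism. This holds for a $C^\infty$ map having a nonzero derivative of some order at each point, hence for every non-constant analytic map. There are finitely many critical points. If $f$ is computable then so is $f'$, because $f''$ is bounded, and therefore the critical points are computable.

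We extend $f$ to a non-flat map of a compact interval $I$ containing $[0,1]$ in its interior, with $f(\partial I)\subset\partial I$. The extension is used in the proofs only; no algorithm will evaluate it.

A \defin{cycle of intervals} is a finite disjoint union of non-degenerate compact intervals, each mapped into the next in cyclic order. A point of period $p$ is \defin{non-repelling} if $|Df^p|\le1$ there. For an interval $J$ compactly contained in an open interval $P$, with $L$ and $R$ the components of $P\setminus J$, put
$$\xi(J,P)=\frac{|J|}{\dist(J,\partial P)},\qquad \Cr(J,P)=\frac{|J|\,|P|}{|L|\,|R|}.$$
Note that $\xi\le\Cr\le2\xi+\xi^2$. We use the following facts about a non-flat map.

\begin{itemize}
\item[(F1)] If the iterates of an interval are pairwise disjoint, then they converge to a non-repelling periodic orbit. The periods of the non-repelling orbits are bounded (\cite{MMS}, \cite[Chapter~IV]{dMvS}).
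\item[(F2)] If $\Leb(Y_A)>0$, then $A$ is finite, or a cycle of intervals, or a minimal Cantor set containing a critical point (\cite[Theorems~2, 4 and 5]{Ly}; see also \cite{vSV}).
\item[(F3)] For each $\Lambda$ there is $C$ such that $\Cr(J,P)\le C\Cr(f^nJ,f^nP)$ whenever $f^n|_P$ is a diffeomorphism and $\sum_{j<n}|f^jP|\le\Lambda$ (\cite[Section~IV.2]{dMvS}).
\item[(F4)] There are $C$ and $\ell$ such that, for all intervals $J\subset G$,
$$C^{-1}\big(|J|/|G|\big)^{\ell}\le |fJ|/|fG|\le C\,|J|/|G|.$$
\item[(F5)] An $\omega$-limit set $A$ with nonempty interior is a cycle of intervals on which $f$ is transitive, and finitely many iterates of any subinterval of $A$ cover $A$ (\cite[Chapter~IV]{BC}, \cite[Chapter~2]{Ru}).
\end{itemize}
Fact (F4) is elementary. It holds because $|f'(x)|$ is comparable to $\prod_c|x-c|^{\ell_c-1}$, and $|fG|$ is comparable to $|G|\max_G|f'|$.

\section{Non-flatness as an obstruction: attractors are computable}\label{sec:upper}

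\begin{theorem}\label{thm:main}
Let $f:[0,1]\to[0,1]$ be a computable non-flat $C^2$ map.
\begin{itemize}
\item[(i)] Every infinite primitive attractor of $f$ is computable.
\item[(ii)] If $A$ is the topological or the metric attractor of $f$, then $A$ is computable.
\item[(iii)] If $f$ is real-analytic, then every primitive attractor of $f$ is computable.
\end{itemize}
\end{theorem}

As in \cite{RY19}, the algorithm may depend on finitely many integers attached to $f$ and $A$.

\subsection{Solenoidal and wild attractors}

For a compact set $W$, let $K(W)$ be the compact set of points whose whole forward orbit lies in $W$.

\begin{lemma}\label{lem:types}
An infinite, nowhere dense primitive attractor $A$ is a minimal Cantor set containing a critical point. Moreover, one of the following holds.
\begin{itemize}
\item[(S)] Every neighbourhood of $A$ contains a cycle of intervals that contains $A$.
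\item[(W)] $\Leb(Y_A)>0$, and $K(W^*)$ has empty interior for some compact neighbourhood $W^*$ of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $J\subset K(W)$ is an interval whose iterates are not pairwise disjoint, say $f^iJ\cap f^{i+p}J\ne\emptyset$. Then the closure of $\bigcup_{n\ge i}f^nJ$ is a cycle of intervals contained in $W$.

Assume first that $Y_A$ is not meager, and let $W$ be a compact neighbourhood of $A$. The closed sets $f^{-n}K(W)$ cover $Y_A$, so one of them contains a point of $Y_A$ in its interior. Hence $K(W)$ contains an interval $J$ meeting $Y_A$. Since $A$ is infinite, (F1) shows that the iterates of $J$ are not pairwise disjoint. This gives (S). As $W$ shrinks to $A$, the components of the cycles become uniformly short. Every orbit in $A$ visits all of them, so $A$ is minimal, hence a Cantor set. Each cycle contains a critical point, since otherwise it would carry only finite $\omega$-limit sets. Therefore $A$ contains a critical point.

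Assume now that $\Leb(Y_A)>0$. The first assertion is (F2). By (F1), a small enough compact neighbourhood $W$ of $A$ contains no non-repelling periodic point and no critical point outside $A$. If (W) fails, then $K(W)$ contains an interval, so by (F1) again $W$ contains a cycle of intervals $M$. If $M$ had no critical point, an iterate of $f$ would be an increasing diffeomorphism of a component of $M$ into itself, and would have a non-repelling fixed point. So $M$ contains a critical point. This point lies in $A$, and $A\subset M$ by minimality. This gives (S).
\end{proof}

\subsection{Puzzle pieces}\label{sec:pieces}

In this subsection and the next we are in case (W). Let $\Crit$ be the set of critical points in $A$, and let $b$ be its cardinality.

Choose a neighbourhood $W$ of $A$ which is a finite union of open intervals with rational endpoints, such that $\overline W\subset W^*\cap\operatorname{int}I$ and $\partial W\cap K(W^*)=\emptyset$. This is possible because $K(W^*)$ is closed and nowhere dense. We also require that the critical points and the points $0,1$ lie outside $\overline W$ unless they belong to $A$. Put
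$$W_n=\bigcap_{j=0}^nf^{-j}(W),\qquad K=K(\overline W).$$
Since $K$ misses $\partial W$, we have $K=\bigcap_nW_n$. By compactness there are $d\ge1$ and $\eta\in(0,1)$ such that $\dist(\partial W,W_d)\ge\eta$.

A \defin{piece of depth $n$} is a component of $W_n$ that meets $[0,1]$. We write $P_n(x)$ for the one containing $x$, and $\delta_n$ for the largest length of a piece of depth $n$. If two pieces meet, the deeper one is contained in the other. Since $K$ has empty interior, $\delta_n$ decreases to $0$. Let $L\ge2$ be a Lipschitz constant for $f$. The pieces have the following properties.

\begin{itemize}
\item[(P1)] $f(P_n(x))\subset P_{n-1}(f(x))$, and if $n>d$ then $P_n(x)$ is a component of $f^{-1}(P_{n-1}(f(x)))$.
\item[(P2)] If $P$ has depth $n$, then $\dist(\partial P,W_{n+d})\ge\eta L^{-n}$.
\item[(P3)] If $B$ has depth $m$, then two points in the same piece of depth $m+t$ visit $B$ at the same times among $0,\dots,t$.
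\end{itemize}

Property (P1) holds because $W_n=W\cap f^{-1}(W_{n-1})$ and $\overline{W_n}\subset W$ for $n\ge d$. For (P2), an endpoint of $P$ is mapped into $\partial W$ by some $f^j$ with $j\le n$, while $f^j(W_{n+d})\subset W_d$. Property (P3) follows from (P1).

\begin{lemma}\label{lem:mesh}
Given a rational $r>0$, one can compute $n$ such that $\delta_n<r$.
\end{lemma}

\begin{proof}
The sets $[0,1]\setminus\bigcap_{j\le n}f^{-j}(\overline W)$ are uniformly effectively open. They increase to a dense subset of $[0,1]$. Given a rational $r'>0$, we can therefore find $n$ for which this set meets every subinterval of $[0,1]$ of length $r'$. Pieces of depth at least $n$ that lie in $[0,1]$ then have length at most $r'$.

Any other piece contains a point $z\in\{0,1\}$, and then $z\in A$. Fix $j$ with $f^j(z)\in(0,1)$. For large $n$ the piece $P_n(f^j(z))$ lies in $[0,1]$, and (F4) with $G=I$ gives $|P_{n+j}(z)|\le C|P_n(f^j(z))|^{1/\ell^j}$. The constants here are fixed, so a suitable $r'$ can be computed from $r$.
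\end{proof}

A \defin{chain} is a sequence of pieces $P_0,\dots,P_n$ in which each $P_j$ is a component of $f^{-1}(P_{j+1})$. Its \defin{order} is the number of indices $j<n$ for which $P_j$ contains a critical point. The next lemma is a standard form of the macroscopic Koebe principle.

\begin{lemma}\label{lem:koebe}
For each $\Lambda$ there are $C\ge1$ and $\kappa\in(0,1)$ with the following property. Let $P_0,\dots,P_n$ be a chain of order at most $b$ with $\sum_{j<n}|P_j|\le\Lambda$. Let $J\subset P_0$ be an interval with $\xi(f^nJ,P_n)\le s$. Then
$$\xi(J,P_0)\le C\max\{s^\kappa,s^{1/\kappa}\}.$$
If the order is $0$ and $s\le1$, then $\xi(J,P_0)\le Cs$.
\end{lemma}

\begin{proof}
For order $0$, (F3) gives $\xi(J,P_0)\le C(2s+s^2)$. Now consider a single step, $n=1$. Let $E$ be a component of $P_0\setminus J$ and let $G=E\cup J$. Since $f(\partial P_0)\subset\partial P_1$, we have $|fJ|\le s|fE|$, and so $|fE|\le|fG|\le(1+s)|fE|$. By (F4),
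$$|J|/|G|\le(Cs)^{1/\ell}\qquad\text{and}\qquad |G|/|E|\le C(1+s).$$
Thus $\xi(J,P_0)\le C'(1+s)s^{1/\ell}$. A general chain splits into at most $b$ single steps and at most $b+1$ chains of order $0$. Composing the bounds gives the result.
\end{proof}

\subsection{A stopping rule for the critical orbits}

The next proposition says that a piece which the critical orbits have avoided for long enough does not meet $A$. To prove it, we show that a very late first visit would create a small target which almost every orbit attracted to $A$ must hit, although orbits are far more likely to leave $W$ first.

\begin{proposition}\label{prop:stop}
There is an integer $\Gamma$ with the following property. If $m\ge d$ and $\delta_N\le\Gamma^{-m}$, then every piece of depth $m$ that meets $A$ contains a point $f^j(c)$ with $c\in\Crit$ and $j<N$.
\end{proposition}

\begin{proof}
Suppose that $B$ is a piece of depth $m$ for which the conclusion fails. We derive a contradiction when $\Gamma$ is large. The constants below do not depend on $m$, $N$, $B$ or $\Gamma$. Put
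$$\theta=\eta L^{-m},\qquad \varepsilon=\delta_N/\theta\le\eta^{-1}(L/\Gamma)^m .$$
By taking $\Gamma$ large we ensure that $N>d$ and that $\varepsilon$ is as small as we need. By (P2),
\begin{equation}\label{eq:deep}
\xi(Q,B)\le\varepsilon\qquad\text{for every piece $Q\subset B$ of depth at least $m+N$.}
\end{equation}
Since $A$ is minimal, each $c\in\Crit$ has a first time $t_c$ with $f^{t_c}(c)\in B$. By assumption $t_c\ge N$. The target is
$$T=\bigcup_{c\in\Crit}P_{m+N}\big(f^{t_c}(c)\big)\subset B .$$

Fix $x\in Y_A\cap K\cap[0,1]$. Call a time $n\ge N$ \defin{late} if $f^n(x)\in B$ and $f^j(x)\notin B$ for $n-N\le j<n$. Two late times differ by more than $N$. The orbit of $x$ enters $P_{m+N+t_c}(c)$ at some time $j$, because $c\in\omega(x)$. By (P3) the time $j+t_c$ is late, and $f^{j+t_c}(x)\in T$.

Let $n_1<\dots<n_k$ be the late times up to the first one at which the orbit is in $T$, and put $n_0=0$. For $1\le i\le k$ consider the chain
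$$P^i_j=P_{m+n_i-j}\big(f^j(x)\big),\qquad 0\le j\le n_i ,$$
which ends at $B$. Note that $P^{i+1}_j\subset P^i_j$.

\Claim{If $j<n_i$ and $P^i_j$ contains a critical point $c$, then $j=n_i-t_c$. If moreover $i\ge2$, then $j>n_{i-1}$.}\label{cl:order}
\bclaimprf
We have $c\in\Crit$ by the choice of $W$. By (P3), $t_c\le n_i-j$, and $j+t_c$ is the first time from $j$ on at which the orbit of $x$ is in $B$. So $j+t_c$ is late. If it were smaller than $n_i$, it would be smaller than $n_i-N$, and then
$$f^{j+t_c}(x)\in P_{m+n_i-j-t_c}\big(f^{t_c}(c)\big)\subset T.$$
This contradicts the choice of $k$. Hence $j+t_c=n_i$. The orbit avoids $B$ during $[j,n_i)$, which gives the second assertion.
\eclaimprf

In particular, each of these chains has order at most $b$.

\Claim{For each $i$ we have $\sum_{j=n_{i-1}}^{n_i}|P^i_j|\le2|I|$.}\label{cl:block}
\bclaimprf
Suppose that $P^i_j$ meets $P^i_{j'}$, where $n_{i-1}\le j<j'\le n_i$. Then $f^j(x)$ and $f^{j'}(x)$ both lie in $P^i_{j'}$. By (P3), the orbit of $x$ is in $B$ at the time $t=n_i-(j'-j)$. Since $n_i$ is late, $j'-j>N$. If in addition $j'\le n_i-N$, then (P3) shows that $t$ is late, and $n_{i-1}<t<n_i$, which is impossible. So the pieces with $j\le n_i-N$ are pairwise disjoint, and so are those with $j\ge n_i-N$.
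\eclaimprf

\Claim{The sum $\sum_{j<n_k}|P^k_j|$ is bounded by a constant.}\label{cl:sum}
\bclaimprf
Let $C$ and $\kappa$ be given by Lemma~\ref{lem:koebe} for $\Lambda=2|I|$. Put $\varepsilon'=C\varepsilon^\kappa$; we may assume that $C\varepsilon'\le\frac12$. For $1\le i<k$ let $D_i=P^{i+1}_{n_i}$. By \eqref{eq:deep}, $\xi(D_i,B)\le\varepsilon$.

Let $1\le i\le k-2$. The chain $(P^{i+1}_j)_{n_i\le j\le n_{i+1}}$ goes from $D_i$ to $B$ and carries $P^{i+2}_{n_i}$ into $D_{i+1}$. By Claims~\ref{cl:order} and~\ref{cl:block}, Lemma~\ref{lem:koebe} applies to it and gives
\begin{equation}\label{eq:two}
\xi\big(P^{i+2}_{n_i},D_i\big)\le\varepsilon' .
\end{equation}
In particular $s_i:=\xi(P^k_{n_i},D_i)\le\varepsilon'$.

Next, the chain $(P^{i+1}_j)_{n_{i-1}\le j\le n_i}$ ends at $D_i$. It has order $0$ by Claim~\ref{cl:order}, and total length at most $2|I|$ by Claim~\ref{cl:block}, since $P^{i+1}_j\subset P^i_j$. The last part of Lemma~\ref{lem:koebe} gives
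\begin{equation}\label{eq:shrink}
|P^k_j|\le Cs_i\,|P^{i+1}_j|\le Cs_i\,|P^i_j|\qquad(n_{i-1}\le j\le n_i).
\end{equation}
If $i\ge2$, take $j=n_{i-1}$ in the first inequality and use \eqref{eq:two} with $i-1$ in place of $i$. We obtain $s_{i-1}\le C\varepsilon's_i\le s_i/2$. Therefore $\sum_is_i\le2$. Now sum \eqref{eq:shrink} over $j$ and $i$, and bound the two remaining blocks $i=k-1,k$ directly by Claim~\ref{cl:block}. The total is at most $4C|I|+4|I|$.
\eclaimprf

Put $n=n_k$ and $P=P^k_0=P_{m+n}(x)$. By Claims~\ref{cl:order} and~\ref{cl:sum}, Lemma~\ref{lem:koebe} applies to the whole chain from $P$ to $B$, with new constants. The map $f^n|_P$ has at most $2^b$ intervals of monotonicity, and its critical values lie in $A$.

The set $P\cap f^{-n}(T)$ is thus a union of at most $b\,2^b$ intervals, each mapped into one of the pieces forming $T$. By \eqref{eq:deep} and Lemma~\ref{lem:koebe},
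\begin{equation}\label{eq:target}
\Leb\big(P\cap f^{-n}(T)\big)\le C\varepsilon^\kappa|P| .
\end{equation}

Let $B'$ be the interval of points of $B$ at distance at least $\theta$ from $\partial B$. By (P2) it contains $B\cap W_{m+d}$, and hence all the critical values of $f^n|_P$. It follows that $J=P\cap f^{-n}(B')$ is an interval, and $J$ contains $P\cap W_{m+n+d}$. Since $\xi(B',B)\le|I|/\theta$, Lemma~\ref{lem:koebe} gives $\xi(J,P)\le C\theta^{-1/\kappa}$. Hence, after enlarging $C$,
\begin{equation}\label{eq:loss}
\Leb\big(P\setminus W_{m+n+d}\big)\ge\Leb(P\setminus J)\ge C^{-1}\theta^{1/\kappa}|P| .
\end{equation}

Now let $x$ vary, and consider all the pairs $(n,P)$ that arise. The sets $P\cap f^{-n}(T)$ cover $Y_A\cap K\cap[0,1]$. For fixed $n$, the pieces $P$ are disjoint subsets of $W_{m+n}$. Each point belongs to at most $d$ of the sets $W_{m+n}\setminus W_{m+n+d}$. So \eqref{eq:target} and \eqref{eq:loss} give
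\begin{align*}
\Leb\big(Y_A\cap K\cap[0,1]\big)&\le C^2\varepsilon^\kappa\theta^{-1/\kappa}\sum_n\Leb\big(W_{m+n}\setminus W_{m+n+d}\big)\\
&\le C^2d\,|I|\,\varepsilon^\kappa\theta^{-1/\kappa}\le C'\big(L^{\kappa+1/\kappa}\,\Gamma^{-\kappa}\big)^m .
\end{align*}
The left side is a fixed positive number. Indeed, $Y_A\cap[0,1]$ has positive measure, each of its points is eventually mapped into $K$, and preimages of null sets under $f$ are null. For large $\Gamma$ this is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of $(i)$]
If $A$ has interior, then by (F5) it is a finite union of iterates of a closed rational interval, so it is computable. Otherwise we are in one of the two cases of Lemma~\ref{lem:types}.

\smallskip
\noindent\emph{Case} (W). Given a rational $r>0$, use Lemma~\ref{lem:mesh} to compute $m\ge d$ with $\delta_m<r$, and then $N$ with $\delta_N\le\Gamma^{-m}$. The points $f^j(c)$ with $c\in\Crit$ and $j<N$ are uniformly computable and lie in $A$. By Proposition~\ref{prop:stop} they are $r$-dense in $A$. So $A$ is computable.

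\smallskip
\noindent\emph{Case} (S). Let $c\in A$ be a critical point. Its orbit is computable and dense in $A$, so $A$ is $\Sigma_1$. We can enumerate the pairs $(J,q)$, where $J\subset[0,1]$ is a closed rational interval, $f^q(J)\subset\operatorname{int}J$, and $\operatorname{int}J$ meets the orbit of $c$. For each such pair, $\bigcup_{j<q}f^j(J)$ is a computable set containing $A$. To conclude that $A$ is $\Pi_1$, it suffices to find one of these sets inside any given neighbourhood $W$ of $A$.

By (F1) we may assume that $W$ contains no non-repelling periodic point and no critical point outside $A$. Let $M\subset W$ be a cycle of intervals containing $A$. Take a second cycle containing $A$, with components so short that three of them, $N_-<N_0<N_+$, lie in $(0,1)$ and in a single component of $M$. Let $g$ be an iterate of $f$ mapping each of the three into itself. Let $[u,v]$ be the largest interval with
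$$N_0\subset[u,v]\subset[\max N_-,\min N_+]\qquad\text{and}\qquad g([u,v])\subset[u,v].$$
If $u=\max N_-$, then $g(u)=u$. Otherwise $g(u)\notin(u,v)$, since we could enlarge the interval. The same applies to $v$, so $g(\{u,v\})\subset\{u,v\}$.

The orbits of $u$ and $v$ are finite and lie in $W\setminus A$. They therefore avoid the critical points and end on repelling orbits. Choose $k$ with $|Dg^k|>1$ at $u$ and at $v$. The critical values of $g^k|_{[u,v]}$ lie in $A$, so $g^k$ maps $(u,v)$ into itself. Hence, for small $r>0$, it maps $[u+r,v-r]$ into its interior, and this interior meets $A$. A nearby rational interval $J$ has the same properties, and its iterates lie in $M\subset W$.
\end{proof}

\begin{proof}[Proof of $(ii)$ and $(iii)$]
By (i) we may assume that $A$ is finite, so that it is the orbit of a point $p$ of some period $q$. Put $g=f^{2q}$. If $p$ is isolated among the fixed points of $g$ in $[0,1]$, then it is computable, and so is $A$.

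Otherwise $g'(p)=1$, and $g$ is increasing near $p$. Two fixed points close to $p$, on the same side of it, then bound a $g$-invariant interval disjoint from $A$. This interval misses $Y_A$, which is impossible in case (ii). In case (iii), $g$ would be the identity, and $Y_A=A$ would be finite.
\end{proof}

\begin{remark}
The word ``infinite'' cannot be removed from (i). Let $(a_n)_{n\ge1}$ be a computable sequence increasing to a non-computable number $a\in(0,1)$. Let $\psi$ be a $C^\infty$ computable function, positive exactly on $(0,\infty)$, with $|\psi'|<1$. Then $x\mapsto x+\sum_n2^{-n}\psi(a_n-x)$ has no critical point, and $\{a\}$ is one of its primitive attractors.
\end{remark}

\section{Realizing complex attractors with smooth unimodal maps}\label{sec:unimodal}

\subsection{A $\Pi_2$-complete attractor with one flat critical point}

\begin{theorem}\label{thm:flat}
There is a computable $C^\infty$ map $f:[0,1]\to[0,1]$ with exactly one critical point, and a $\Pi_2$-complete set $A$, such that $\omega(x)=A$ for all $x$ in an open dense set of full measure. In particular, $A$ is both the topological and the metric attractor of $f$.
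\end{theorem}

\begin{proof}
We modify the tent map $\tau(x)=1-|2x-1|$ on $U=(\frac7{16},\frac9{16})$. The new map will have a wandering interval which, on its $n$-th trip from $U$ back to $U$, spends $e_n$ steps circling the fixed point $\frac23$. Here $(e_n)$ is the sequence in \eqref{eq:en}.

\medskip
\noindent\textbf{Definition of the system.} Let $g(y)=1-y/2$ be the decreasing inverse branch of $\tau$, and let $U^-$ and $U^+$ be the left and right components of $U\setminus\{\frac12\}$. For $e\ge1$ we have $g^e(U^+)\subset[\frac58,\frac34]$. Put $s_j=1/(30+j)$ for $j\ge1$, and for $n\ge0$ define
$$J_n=(s_{2n+1},s_{2n}),\qquad T_n=2^{-n-3}\,g^{e_n}\big(\tfrac12+J_{n+1}\big),$$
where $s_0=\frac12\sup T_0$. Note that $s_1<\frac5{128}\le s_0\le\frac3{64}$. The gaps between the $J_n$ are $G_0=[s_0,\frac1{16}]$ and $G_n=[s_{2n},s_{2n-1}]$ for $n\ge1$.

We set $f(x)=1-h(|x-\frac12|)$, where $h$ is the following increasing function. Put $h(0)=0$, and $h(s)=2s$ for $s\ge s_0$. For $n\ge1$, let $h$ map $G_n$ affinely onto $[\sup T_n,\inf T_{n-1}]$, an interval of length between $2^{-n-4}$ and $2^{-n-2}$. The slope $m_n$ of $h$ on $G_n$ is thus comparable to $n^22^{-n}$, and $m_n\ge2^{-n-3}$ for all $n\ge0$.

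It remains to map $J_n$ onto $T_n$. Fix $C^\infty$ functions $\chi,\psi:\R\to[0,\infty)$ with uniformly computable derivatives. We take $\chi$ non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We take $\psi$ positive exactly on $(0,1)$, with integral $1$. Put $\rho_n=|T_n|/(2m_n+2m_{n+1})$, so that $\rho_n<|J_n|$. On $J_n$ let
$$h'(s)=m_{n+1}\,\chi\Big(\frac{s-s_{2n+1}}{\rho_n}\Big)+m_n\,\chi\Big(\frac{s_{2n}-s}{\rho_n}\Big)+\gamma_n\,\psi\Big(\frac{s-s_{2n+1}}{|J_n|}\Big).$$
The first two terms have total integral at most $|T_n|/2$ over $J_n$. Hence there is a unique $\gamma_n\in(0,|T_n|/|J_n|]$ for which $h(J_n)=T_n$.

The function $h$ is $C^\infty$ on $(0,\frac12]$, with $h'>0$. Since $2^{e_n}\le n+2$, both $1/\rho_n$ and $1/|J_n|$ grow at most polynomially in $n$. So each derivative of $h$ is bounded on $J_n\cup G_n$ by $2^{-n}$ times a polynomial in $n$. Therefore $f$ is $C^\infty$, and its only critical point is $\frac12$, where it is flat. It is computable, and it equals $\tau$ outside $U$.

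\medskip
\noindent\textbf{The attractor.} Let $\mathcal J$ be the union of the open intervals $\frac12\pm J_n$. The map $f$ sends $\frac12\pm J_n$ onto $1-T_n$, and then onto $2T_n$. This interval is doubled until it becomes $g^{e_n}(\frac12+J_{n+1})$, and $e_n$ steps later it is $\frac12+J_{n+1}$. All the intermediate intervals lie outside $U$ and have length at most $|J_{n+1}|$. Hence all points of $\mathcal J$ have the same $\omega$-limit set $A$.

During the $n$-th trip, the orbit visits $(\frac14,\frac7{16})$ exactly once, at distance at most $s_{2n+2}$ from $y_{e_n}$, where
$$y_e=\tfrac12g^e(\tfrac12)=\tfrac13-\tfrac1{12}\big(-\tfrac12\big)^e\in\big[\tfrac5{16},\tfrac38\big].$$
It follows that $A\cap(\frac14,\frac7{16})=\{\frac13\}\cup\{y_e:e\in S\}$. The closed ball of radius $2^{-e}/100$ about $y_e$ therefore misses $A$ if and only if $e\notin S$. Together with the upper bound of \cite{RS}, the next claim then completes the proof.

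\Claim{The closed set $Z$ of points whose orbit never enters $\mathcal J$ has measure zero, and so is nowhere dense.}
\bclaimprf
Almost every point enters $U$ under $\tau$. If it is not dyadic and first does so at time $k$, then it lies in an open dyadic interval $D$ of length $2^{-k-4}$ which $f^k=\tau^k$ maps affinely onto $U^+$ or $U^-$. Call these the \defin{landing intervals}. They are pairwise disjoint and have full measure.

The intervals $T_n$ lie in distinct landing intervals, and $\frac18=h(\frac1{16})$ lies in none. So if a landing interval $D$ meets $h(G_n)$, then $f^k(D\cap h(G_n))$ is $U^+$, or $U^-$, or a component of $U^+\setminus(\frac12+J_j)$ for some $j\ge1$. Each of these is a union of intervals $\frac12\pm J_i$ and $\frac12\pm G_i$. The former occupy at least a fixed proportion $\kappa>0$ of it. Indeed, either the union includes $\frac12\pm J_0$, or it is made of the pairs $G_i\cup J_i$ with $i>j$, and $|J_i|\ge|G_i|/2$.

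Let $\vartheta$ be the supremum over $n$ of the proportion of $\frac12+G_n$ occupied by $Z$. The set $Z$ is forward invariant and symmetric about $\frac12$. By the previous paragraph it occupies at most a proportion $(1-\kappa)\vartheta$ of $h(G_n)$. If $s\in G_n$ and $\frac12+s\in Z$, then $h(s)\in Z$. As $h$ is affine on $G_n$, we obtain $\vartheta\le(1-\kappa)\vartheta$. So $\vartheta=0$. Thus $Z$ is null in $U$, and hence in every landing interval.
\eclaimprf
\end{proof}

\subsection{A $\Sigma_2$-complete statistical attractor in the quadratic family}

Let $f_a(x)=ax(1-x)$, $c=\frac12$, $I_0=[0,c]$ and $I_1=[c,1]$.

\begin{theorem}\label{thm:quadratic}
There is a computable $a\in[3.9,4]$ such that $f_a$ has a $\Sigma_2$-complete statistical attractor.
\end{theorem}

The \defin{kneading sequence} of $f_a$ is the itinerary of $f_a(c)$ with respect to $I_0,I_1$. Binary sequences are ordered by $\prec$, which compares the first differing symbols, and reverses the comparison if they are preceded by an odd number of $1$'s. We write $\sigma$ for the shift, and \defin{acip} for an absolutely continuous invariant probability measure. We use the following facts for $a\in[3.9,4]$.

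\begin{itemize}
\item[(K1)] The kneading sequence is non-decreasing in $a\in[0,4]$. Every $\kk$ with $\sigma^j\kk\prec\kk$ for all $j\ge1$ occurs for some $a\in[0,4]$ (\cite{MT}, \cite[Chapter~II]{dMvS}).
\item[(K2)] If $c$ or the kneading sequence is periodic, then $f_a$ has a periodic attractor. A periodic attractor attracts $c$ and almost every point. If there is none, then the largest length $\zeta_n$ of an interval of monotonicity of $f_a^n$ tends to $0$ (\cite[Chapters~II and III]{dMvS}).
\item[(K3)] If $f_a$ has an acip, then this is its physical measure, and its support contains $c$. If it has none, then $\limsup\frac1n\log|Df_a^n(x)|\le0$ for almost every $x$ (\cite{BL,Ke}, \cite[Chapter~V]{dMvS}).
\end{itemize}

The following shadowing principle goes back to Hofbauer and Keller \cite{HK,Ke}. We include a proof of the form we need.

\begin{lemma}\label{lem:shadow}
Suppose that $f=f_a$ has no periodic attractor and no acip. If the orbit of $c$ is equidistributed for $\mu$, then $\mu$ is the physical measure of $f$.
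\end{lemma}

\begin{proof}
Let $x\in(0,1)$ be a point whose orbit avoids $c$ and which satisfies the inequality in (K3). Let $Z_n$ be the maximal interval of monotonicity of $f^n$ containing $x$. Call $n$ \defin{$\delta$-large} if $f^n(Z_n)$ contains the $\delta$-ball about $f^n(x)$.

At such a time, the Koebe principle for negative Schwarzian derivative gives $|Df^n(x)|\ge\delta/(C|Z_n|)$. Since $|f^n(Z_{n+l})|\le\zeta_l$, it also gives $|Z_{n+l}|\le|Z_n|/2$ for some $l$ depending only on $\delta$. If the $\delta$-large times had positive upper density, then $x$ would have a positive upper Lyapunov exponent. So they have density zero, for every $\delta>0$.

Call a time interval $(u,u+j]$ a \defin{copy} if the itinerary of $x$ on it is the prefix of length $j$ of the kneading sequence. Let $\varphi$ be continuous with $\int\varphi\,d\mu=0$, and let $\varepsilon>0$. Since $\zeta_n\to0$ and the orbit of $c$ is equidistributed, there is $L$ such that the sum of $\varphi(f^t(x))$ over any copy of length $j\ge L$ has modulus at most $\varepsilon j$. Call $t$ \defin{good} if a copy of length at least $L$ ends at $t$, and \defin{bad} otherwise.

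The bad times have density zero. To see this, fix $L'>L$, and let $n$ be a large time that is not $\delta$-large. Then $f^n(x)$ is within $\delta$ of an endpoint $f^j(c)$ of $f^n(Z_n)$, where $1\le j\le n$ and $(n-j,n-1]$ is a copy. If $n-1$ is bad, then $j\le L$. If $\delta$ is small in terms of $L$ and $L'$, then $(n-j,n+L']$ is also a copy, because $c$ is not periodic. All times in $[n+L,n+L']$ are then good. So any $L'$ consecutive times include at most $L+1$ bad times of this kind. As $L'$ is arbitrary, the assertion follows.

Now decompose $[0,n]$ from right to left. If the current right end is good, remove a copy of length at least $L$ ending there. Otherwise remove that one time. This gives $|\sum_{t\le n}\varphi(f^t(x))|\le\varepsilon n+o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
We build binary sequences from the blocks
$$\bp=11,\qquad\bq=101,\qquad\br=1001 .$$
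Lengths are always counted in binary symbols. Each block has an even number of $1$'s. So on concatenations of blocks, $\prec$ is the lexicographic order with $\bp<\bq<\br$.

\medskip
\noindent\textbf{The measure.} Let $(M_e)$ enumerate the Turing machines, and let $r(e)\in\N\cup\{\infty\}$ be the size of the domain of $M_e$. The set $\{e:r(e)<\infty\}$ is $\Sigma_2$-complete. Let $\mm_e$ be the shift-invariant probability measure on the orbit of $(\bq\bp^e)^\infty$, and put
$$\mm=\frac1Z\sum_{e\ge0}(2e+3)\,2^{-e-r(e)}\,\mm_e,$$
where $Z>0$ normalizes the sum. The word $z_e=01^{2e+2}0$ occurs in $(\bq\bp^{e'})^\infty$ only when $e'=e$. So $\mm([z_e])>0$ if and only if $r(e)<\infty$.

Let $r(e,s)$ be the number of inputs smaller than $s$ on which $M_e$ halts within $s$ steps. Let $v_s$ be the concatenation, for $e=0,\dots,s$, of $2^{2s-e-r(e,s)}$ copies of $\bq\bp^e$. By dominated convergence, $|v_s|/4^s\to Z$, and the frequency of any word $z$ in $v_s$ tends to $\mm([z])$. Hence the computable sequence $y=v_1v_2^2v_3^3\cdots$ is equidistributed for $\mm$ under $\sigma$.

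\medskip
\noindent\textbf{The kneading sequence.} For $a\in[3.9,4]$ we have $f_a^2(c)<0.1$ and $f_a^3(c)<0.4$. So there is a neighbourhood $H$ of $c$ such that $f_a^2(H)\cup f_a^3(H)\subset[0,c)$ for all these $a$. Fix a computable $\varphi:[0,1]\to[0,1]$ supported in $H$ with $\varphi(c)=1$, and put
$$\Phi_n(a)=\int_0^1\frac1n\sum_{j<n}\varphi\big(f_a^j(x)\big)\,dx .$$
These functions are uniformly computable. For a finite or infinite word $w=w(1)w(2)\cdots$, let $\mathcal P(w)$ be the closed set of $a\in[3.9,4]$ such that $f_a^j(c)\in I_{w(j)}$ for all $j$. For finite $w$, these sets are uniformly $\Pi_1$.

We define words $w_k$, starting from $w_1=\br$, in such a way that the frequency of $00$ in $w_k^\infty$ is less than $1/k$. Suppose $w_k$ has been defined, and let $a\in\mathcal P(w_k^\infty)$. Either $c$ is periodic or the kneading sequence is $w_k^\infty$. By (K2), $\Phi_n(a)$ converges to the average of $\varphi$ along the critical orbit. Each visit of this orbit to $H$ forces an occurrence of $00$, so the average is less than $1/k$. Thus the effectively open set
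$$\mathcal O_k=\{a:\Phi_n(a)<1/k\text{ for some }n\ge k\}$$
contains $\mathcal P(w_k^\infty)=\bigcap_N\mathcal P(w_k^N)$. By compactness we can compute $N_k\ge2$ with $\mathcal P(w_k^{N_k})\subset\mathcal O_k$.

Let $u_k$ be the shortest prefix of $y$ made of whole blocks with $|u_k|\ge kN_k|w_k|$, and put $w_{k+1}=w_k^{N_k}u_k$. Since $u_k$ does not contain $00$, the frequency condition holds for $k+1$. The words $w_k$ converge to a computable sequence $\kk$. In it, $00$ occurs infinitely often and with unbounded gaps.

\Claim{The sequence $\kk$ is equidistributed for $\mm$, and $\sigma^j\kk\prec\kk$ for all $j\ge1$.}
\bclaimprf
Fix a word $z$, and let $D(w)$ be the number of occurrences of $z$ in $w$ minus $\mm([z])|w|$. This is additive under concatenation, up to an error of at most $|z|$. We have $D(p)=o(|p|)$ for prefixes $p$ of $y$, and hence $D(w_k)=o(|w_k|)$. A prefix of $\kk$ of length $n\in[|w_k|,|w_{k+1}|)$ has the form $w_k^jp$. Here $p$ is either a prefix of $y$, or a prefix of $\kk$ of length at most $n/2$. So the upper limit $\vartheta$ of $|D(p)|/|p|$ over prefixes of $\kk$ satisfies $\vartheta\le\vartheta/2$, and it vanishes.

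For the second assertion, regard $w_k$ as a word in the letters $\bp<\bq<\br$. We show by induction that each proper suffix is strictly smaller than the prefix with the same number of letters. A proper suffix of $w_{k+1}$ begins with a proper suffix of $w_k$, or begins inside $u_k$, or equals $w_k^ju_k$ with $j<N_k$. In the first case we use the induction hypothesis. In the other two we use that $w_k$ begins with $\br$, which does not occur in $u_k$. This settles the shifts by whole blocks. Any other shift of $\kk$ begins with $0$ or $11$, whereas $\kk$ begins with $10$.
\eclaimprf

\noindent\textbf{The parameter.} The kneading sequence of $f_{3.9}$ begins with $10010$, and $\kk$ begins with $10011$. By (K1), the parameters with kneading sequence $\kk$ form a nonempty interval in $[3.9,4]$. This interval equals $\mathcal P(\kk)$. Indeed, if $c$ were periodic for some $a\in\mathcal P(\kk)$, then $00$ would occur in $\kk$ with bounded gaps. The $\Pi_1$ interval $\mathcal P(\kk)$ either contains a rational or is a single point. In both cases it contains a computable number $a$.

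Since $\kk$ is not eventually periodic, $f_a$ has no periodic attractor. Since $a\in\bigcap_k\mathcal O_k$, we have $\liminf_n\Phi_n(a)=0$, so by (K3) there is no acip.

For $s$ in the orbit closure of $\kk$, let $\pi(s)$ be the point with $f_a^j(\pi(s))\in I_{s_j}$ for all $j\ge0$. By (K2), $\pi$ is well defined and continuous, and $\pi\circ\sigma=f_a\circ\pi$. The critical orbit is therefore equidistributed for $\mu=\pi_*\mm$. By Lemma~\ref{lem:shadow}, $\mu$ is the physical measure of $f_a$. Let $A$ be its support.

Let $V_e$ be the set of points whose first $|z_e|$ iterates avoid $c$ and have itinerary $z_e$. These sets are uniformly effectively open. Sequences in the support of $\mm$ do not contain $00$, so the orbits that they code avoid $c$. Hence $\mu(V_e)=\mm([z_e])$, and
$$A\cap V_e\ne\emptyset\iff r(e)<\infty .$$
So an enumeration of the inner collection of $A$ yields an enumeration of a $\Sigma_2$-complete set. By \cite{RS}, $A$ is $\Sigma_2$.
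\end{proof}

\begin{remark}
The support of a computable measure is $\Sigma_1$, so Theorem~\ref{thm:quadratic} contains the main theorem of \cite{RY25}. The topological and metric attractor of the same map is computable.
\end{remark}

\section{Analytic diffeomorphisms with complex attractors}\label{sec:higher}

Let $\T=\R/2\pi\mathbb Z$, and let $\widehat{\mathbb C}$ be the Riemann sphere.

\begin{theorem}\label{thm:higher}
There is a computable real-analytic diffeomorphism of $\T^2\times\widehat{\mathbb C}$ whose topological and metric attractor is $\Pi_2$-complete. There is also one of the three-dimensional torus whose topological and metric attractor is not $\Sigma_2$, hence not computable.
\end{theorem}

\begin{proof}
The idea is to store a sequence in the Fourier coefficients of an analytic function. A damping that slowly tends to zero then amplifies these coefficients one at a time.

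\medskip
\noindent\textbf{Definition of the system.} Let $q_1=4$, $q_{n+1}=2^{q_n^2}$ and $\alpha=2\pi\sum_n1/q_n$, so that $\alpha/2\pi$ is irrational. Modulo $2\pi$, the number $q_n\alpha$ equals $\beta_n=2\pi\sum_{k>n}q_n/q_k$. We have $\beta_n<1$ and $\beta_{n+1}/\beta_n\to0$. Let $(v_n)$ be a computable sequence in the closed unit disc, and put
$$\varphi(\theta)=\sum_{n\ge1}v_n\sqrt{\beta_n}\,\cos q_n\theta .$$
This function is computable and entire, since $\beta_n=O(q_n2^{-q_n^2})$. With $r=r(s)=(1-\cos s)/4$, define
$$F(s,\theta,z)=\big(s-r^4,\ \theta+\alpha,\ (1-r^2)z+r\varphi(\theta)\big).$$
This is a computable analytic diffeomorphism of $\T^2\times\widehat{\mathbb C}$. Let $\Omega$ be the union of the segments $[-v/\sqrt2,\,v/\sqrt2]$ over all accumulation points $v$ of $(v_n)$.

\Claim{If $s\ne0$ and $z\ne\infty$, then $\omega(s,\theta,z)=\{0\}\times\T\times\Omega$.}
\bclaimprf
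For $0<r\le\frac12$ put
$$h_n(r)=\frac{r\sqrt{\beta_n}}{\exp(i\beta_n)-1+r^2},\qquad H(r,\theta)=\sum_nv_n\operatorname{Re}\big(h_n(r)\exp(iq_n\theta)\big).$$
With $u=r^2/\beta_n$, a direct computation gives
\begin{equation}\label{eq:hn}
|h_n(r)|^2=\frac{u}{u^2+2(1-r^2)(1-\cos\beta_n)/\beta_n^2}\le2\min\{u,1/u\},
\end{equation}
and $|h_n'(r)|\le3|h_n(r)|/r$. So the series converges and $|\partial_rH|\le C/r$. By construction,
$$H(r,\theta+\alpha)=(1-r^2)H(r,\theta)+r\varphi(\theta).$$

Let $(s_t,\theta_t,z_t)$ be the orbit, and let $r_t=r(s_t)$. Then $s_t\to0$, $r_t>0$ and $|r_{t+1}-r_t|\le r_t^4$. Since $\log r_t\to-\infty$, the series $\sum r_t^3$ diverges, and so does $\sum r_t^2$. The errors $E_t=|z_t-H(r_t,\theta_t)|$ satisfy $E_{t+1}\le(1-r_t^2)E_t+Cr_t^3$. Therefore $E_t\to0$.

Let $n(t)$ be an index for which $\beta_n$ is closest to $r_t^2$ on a logarithmic scale. By \eqref{eq:hn}, and since $\beta_{n+1}/\beta_n\to0$, the other terms of $H(r_t,\theta_t)$ have a sum tending to $0$. Also $n(t)\to\infty$, and $|h_{n(t)}(r_t)|^2\le\frac12+o(1)$. Hence every accumulation point of $(z_t)$ lies in $\Omega$.

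Conversely, for large $n$ there is a time at which $r_t=(1+o(1))\sqrt{\beta_n}$. During the next $\lceil2\pi/\beta_n\rceil$ steps, $r_t$ changes by a factor $1+O(\sqrt{\beta_n})$, so $h_n(r_t)=1/(1+i)+o(1)$ throughout. Meanwhile $q_n\theta_t$ goes once around the circle in steps of size $\beta_n$. So $z_t$ comes within $o(1)$ of every point of $[-v_n/\sqrt2,\,v_n/\sqrt2]$.

Thus the $\omega$-limit set lies in $\{s=0\}$ and projects onto $\Omega$. It is closed and invariant, and on $\{s=0\}$ the map $F$ is an irrational rotation in $\theta$ and the identity in $z$. The claim follows.
\eclaimprf

Hence $A=\{0\}\times\T\times\Omega$ is the topological and metric attractor of $F$, and it is $\Pi_2$ by \cite{RS}.

Take $v_n=\exp(i/e_n)$, with $(e_n)$ as in \eqref{eq:en}. The point $\frac12\exp(i/e)$ belongs to $\Omega$ if $e\in S$. Otherwise its distance from $\Omega$ is at least $1/(10e^2)$. So the complement of $S$ can be enumerated from the outer collection of $A$, and $A$ is $\Pi_2$-complete.

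If instead the $v_n$ lie in $[0,1]$, then $F$ preserves the torus $\T^2\times(\R\cup\{\infty\})$. By the claim, the attractor of the restriction is $\{0\}\times\T\times[-v/\sqrt2,\,v/\sqrt2]$, where $v=\limsup v_n$. We can choose $(v_n)$ so that $v$ is not computable from the halting problem \cite{ZW}. The attractor is $\Pi_2$, so if it were also $\Sigma_2$, the halting problem would compute $v$. Hence it is not $\Sigma_2$.
\end{proof}

\begin{thebibliography}{BKNS96}

\bibitem[A\v C26]{AC} L.~Alvin and J.~\v Cin\v c, \emph{Recurrence, symbolic dynamics, and wild attractors for unimodal maps}, arXiv:2606.02308.

\bibitem[BC92]{BC} L.~S.~Block and W.~A.~Coppel, \emph{Dynamics in one dimension}, Lecture Notes in Math. 1513, Springer, 1992.

\bibitem[BL91]{BL} A.~M.~Blokh and M.~Yu.~Lyubich, \emph{Measurable dynamics of S-unimodal maps of the interval}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 545--573.

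\bibitem[BM98]{BM} A.~Blokh and M.~Misiurewicz, \emph{Wild attractors of polymodal negative Schwarzian maps}, Comm. Math. Phys. 199 (1998), 397--416.

\bibitem[BKNS96]{BKNS} H.~Bruin, G.~Keller, T.~Nowicki and S.~van Strien, \emph{Wild Cantor attractors exist}, Ann. of Math. 143 (1996), 97--130.

\bibitem[Fur61]{Fu} H.~Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961), 573--601.

\bibitem[Hal81]{Ha} G.~R.~Hall, \emph{A $C^\infty$ Denjoy counterexample}, Ergodic Theory Dynam. Systems 1 (1981), 261--272.

\bibitem[HK90]{HK} F.~Hofbauer and G.~Keller, \emph{Quadratic maps without asymptotic measure}, Comm. Math. Phys. 127 (1990), 319--337.

\bibitem[Joh87]{Jo} S.~Johnson, \emph{Singular measures without restrictive intervals}, Comm. Math. Phys. 110 (1987), 185--190.

\bibitem[Kel90]{Ke} G.~Keller, \emph{Exponents, attractors and Hopf decompositions for interval maps}, Ergodic Theory Dynam. Systems 10 (1990), 717--744.

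\bibitem[LS12]{LS} S.~Li and W.~Shen, \emph{The topological complexity of Cantor attractors for unimodal interval maps}, arXiv:1207.2872.

\bibitem[Lyu91]{Ly} M.~Lyubich, \emph{Ergodic theory for smooth one-dimensional dynamical systems}, Stony Brook IMS preprint 1991/11, arXiv:math/9201286.

\bibitem[MMS92]{MMS} M.~Martens, W.~de Melo and S.~van Strien, \emph{Julia--Fatou--Sullivan theory for real one-dimensional dynamics}, Acta Math. 168 (1992), 273--318.

\bibitem[dM87]{dM} W.~de Melo, \emph{A finiteness problem for one-dimensional maps}, Proc. Amer. Math. Soc. 101 (1987), 721--727.

\bibitem[dMvS93]{dMvS} W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[Mil85]{Mi} J.~Milnor, \emph{On the concept of attractor}, Comm. Math. Phys. 99 (1985), 177--195.

\bibitem[MT88]{MT} J.~Milnor and W.~Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

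\bibitem[RS23]{RS} C.~Rojas and M.~Sablik, \emph{On the algorithmic descriptive complexity of attractors in topological dynamics}, arXiv:2311.15234; Ergodic Theory Dynam. Systems (2025). We follow the arXiv version.

\bibitem[RY19]{RY19} C.~Rojas and M.~Yampolsky, \emph{Computational intractability of attractors in the real quadratic family}, Adv. Math. 349 (2019), 941--958.

\bibitem[RY25]{RY25} C.~Rojas and M.~Yampolsky, \emph{Ulam meets Turing: constructing quadratic maps with non-computable SRB measures}, arXiv:2501.00006.

\bibitem[RY26]{RY26} C.~Rojas and M.~Yampolsky, \emph{The computational capacity of the Logistic family}, arXiv:2611.03028.

\bibitem[Rue17]{Ru} S.~Ruette, \emph{Chaos on the interval}, University Lecture Series 67, Amer. Math. Soc., 2017.

\bibitem[vSV04]{vSV} S.~van Strien and E.~Vargas, \emph{Real bounds, ergodicity and negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. 17 (2004), 749--782; erratum, 20 (2007), 267--268.

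\bibitem[ZW01]{ZW} X.~Zheng and K.~Weihrauch, \emph{The arithmetical hierarchy of real numbers}, Math. Log. Q. 47 (2001), 51--65.

\end{thebibliography}

\end{document}
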